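\documentclass[final]{siamltex}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\by}{{\bm y}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title{A stochastic collocation method without the curse of dimensionality for uniformly elliptic equations with random input data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known convergence rates of stochastic collocation methods either deteriorate with the number $N$ of random parameters or require that the influence of the parameters decays. We show that for elliptic partial differential equations no decay is needed. If the coefficient is affine in the parameters and uniformly elliptic, then at almost every point of the physical domain the polynomial chaos coefficients of the solution gradient are $\ell^p$-summable for some $p<2$, with an exponent and a mean-square bound that do not depend on $N$. Nothing is assumed about the sizes, supports, or smoothness of the functions multiplying the parameters, and the result extends to a class of analytic dependences. From it we derive a randomized, non-intrusive collocation method that approximates the entire solution map to accuracy $\varepsilon$ in the mean-square energy norm using $O(\varepsilon^{-C}\log N)$ deterministic solves. We prove that every expansion with the same stochastic basis at all spatial points needs $N^{c\log(1/\varepsilon)}$ terms on the same class of problems. Expected values converge at a rate strictly better than that of Monte Carlo, uniformly in $N$, and a multilevel version improves on the $\varepsilon^{-2}$ cost of multilevel Monte Carlo.
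\end{abstract}

\section{Introduction}

Material properties in models of conduction, diffusion, or subsurface flow are rarely known exactly and are commonly described by random fields. When such a field varies on short length scales, its description involves a very large number of random variables, none of which is more important than the others. One would still like to know how the output of the model depends on these variables, and to compute its statistics.

In this paper we consider an elliptic partial differential equation (PDE) whose data depend on $N$ independent, bounded random parameters $\by=(y_1,\dots,y_N)$. The basic example is the affine coefficient
\begin{equation}\label{eq:affine}
a(\by,\bx)=a_0(\bx)+\sum_{j=1}^N y_j\varphi_j(\bx),\qquad 0<a_{\min}\le a\le a_{\max}.
\end{equation}
We wish to approximate the solution map $\by\mapsto u(\by)$, and expected values derived from it, using only calls to a deterministic solver.

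With $M$ solves, the Monte Carlo (MC) method estimates expected values with error $O(M^{-1/2})$ for every $N$, but it does not approximate the solution map. Stochastic collocation (SC) methods \cite{BNT,NTW} do both. However, the algebraic rate proved for isotropic sparse grids behaves like $1/\log N$. The multilevel SC method of Teckentrup, Jantsch, Webster, and Gunzburger \cite{TJWG} reduces the cost of spatial discretization but inherits this rate. As those authors point out, it can be expected to outperform multilevel Monte Carlo (MLMC) only while $N$ is moderate.

Rates independent of $N$ have since been obtained for polynomial approximation \cite{CDS,BCM}, quasi-Monte Carlo integration \cite{KSS}, multilevel sparse grids \cite{ZDS,DNPS}, and least squares methods \cite{BD,Dung}. These results assume that the parameters have decreasing influence. Typically, one requires $(\|\varphi_j\|_{L^\infty})_j\in\ell^q$ with $q<1$, or that $\sum_j\omega_j|\varphi_j|$ is bounded for algebraically growing weights $\omega_j$. For classes of holomorphic functions the resulting rates are essentially optimal \cite{ADM}. None of these results is uniform in $N$ for a checkerboard of $N$ identically distributed cells. For coefficients of this local kind one can reduce the dimension on subdomains \cite{HLZ,ABSY}, but such methods need access to local problems and solve a global system for each new $\by$.

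Here we show that uniform ellipticity is by itself sufficient. For \eqref{eq:affine} there is an exponent $s=c_D\,a_{\min}/a_{\max}$, with $c_D>0$ depending only on the physical domain, such that the following hold for all $N$ and all $\varphi_j\in L^\infty(D)$.
\begin{itemize}
\item[(i)] The gradient of $u$ has an approximation with $n$ polynomial terms at each point $\bx$ and mean-square error $O(n^{-s})$. The terms depend on $\bx$. Every bounded linear functional of $u$ has an $n$-term polynomial approximation with the same rate (Theorem~\ref{thm:sparse}).
\item[(ii)] A surrogate for $u$ with mean-square error $O(n^{-s})$ in the energy norm can be computed from $O(n\log^5 n\,\log N)$ solves, at points that do not depend on the $\varphi_j$ (Theorem~\ref{thm:main}).
\item[(iii)] The mean of $u$ can be computed with error $O(n^{-1/2-s})$ from $O(n\log n)$ solves (Theorem~\ref{thm:mean}). For functionals, a multilevel version has a cost exponent strictly below $2$ (Theorem~\ref{thm:ml}).
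\end{itemize}
Letting the stochastic basis vary with $\bx$ is essential. Proposition~\ref{prop:lower} shows that approximations of the usual form $\sum_{i\le M}c_i(\bx)\phi_i(\by)$ cannot achieve even a polynomial dependence on $N$ and $1/\varepsilon$.

The main new result is (i). Its proof carries the perturbation argument of Meyers \cite{Meyers} over from integrability in $\bx$ to summability of chaos coefficients. The closest precedents we know are the $\ell^2$ bound for Taylor coefficients under uniform ellipticity in \cite{BCM}, which by itself gives no rate, and the annealed Meyers estimates of stochastic homogenization \cite{JO}, which concern moments rather than expansion coefficients.

The recovery procedure is assembled from known ideas: the sparse Walsh transforms of \cite{GL,KM,AZKK}, the median estimates of \cite{CCF,PO,GodaL}, and the use of error-correcting codes as in \cite{GLPS}. Sparse recovery at individual spatial points was proposed, for coefficients with decaying expansions, in \cite{DO,KPT}. For bounded scalar functions of binary parameters, a logarithmic dependence on $N$ also follows from low-degree approximation and \cite{EI}, but with a number of samples that is superpolynomial in $1/\varepsilon$.

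The paper is organized as follows. Section~\ref{sec:setting} gives the model problem and our assumptions. Section~\ref{sec:method} states the sparsity theorem and defines the methods, whose error and cost are analyzed in Section~\ref{sec:analysis}. The sparsity theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} illustrates its range with examples.

\section{Problem Setting}\label{sec:setting}

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and let $\Gamma=[-1,1]^N$. For $\by\in\Gamma$, let $u(\by)\in H^1_0(D)$ solve
\begin{equation}\label{eq:pde}
\int_D a(\by,\bx)\nabla u(\by,\bx)\cdot\nabla v(\bx)\,d\bx=\int_D f(\by,\bx)\cdot\nabla v(\bx)\,d\bx\qquad\forall\,v\in H^1_0(D).
\end{equation}
Every forcing term in $H^{-1}(D)$ can be written in this form with a square integrable vector field $f$. We use the norm $\|v\|_{H^1_0(D)}=\|\nabla v\|_{L^2(D)}$, and $|\cdot|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. We assume the following.

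\begin{itemize}
\item[{\bf A1.}] (\emph{Independence}) The parameters $y_j$ are independent, with densities $\rho_j$ on $[-1,1]$. We write $\rho=\prod_j\rho_j$.
\item[{\bf A2.}] (\emph{Uniform ellipticity}) The matrix $a(\by,\bx)$ is symmetric, with eigenvalues in $[a_{\min},a_{\max}]\subset(0,\infty)$, for all $\by\in\Gamma$ and almost all $\bx$. We write $\kappa=a_{\max}/a_{\min}$.
\item[{\bf A3.}] (\emph{Analytic data}) We have $a=\sum_\beta a_\beta(\bx)\by^\beta$ and $f=\sum_\beta f_\beta(\bx)\by^\beta$, where $\beta\in\mathbb N_0^N$, and for some $r>1$
\[
\Big\|\sum_\beta r^{|\beta|}|a_\beta|\Big\|_{L^\infty(D)}\le W_a,\qquad
\Big\|\sum_\beta r^{|\beta|}|f_\beta|\Big\|_{L^2(D)}\le W_f .
\]
\end{itemize}

\begin{remark}\label{rem:affine}\ {\em
The sums in {\bf A3} are taken pointwise in $\bx$, and all parameters are treated alike. For the scalar coefficient \eqref{eq:affine}, the condition on $a$ follows from {\bf A2}. Indeed, {\bf A2} gives $a_0+\sum_j|\varphi_j|\le a_{\max}$ and $\sum_j|\varphi_j|\le a_{\max}/2$, so we may take $r=5$ and $W_a=3a_{\max}$. The condition also holds for $a=A(\sum_jy_j\varphi_j)$ with $A$ entire and $\sum_j|\varphi_j|$ bounded. For the form $A=\frac12+\exp$ used in \cite{TJWG}, this bound again follows from {\bf A2}. A deterministic $f\in L^2(D)^d$ satisfies {\bf A3} for every $r$.}
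\end{remark}

Unless stated otherwise, constants $C,c$ depend only on $D$, $r$, $a_{\min}$, $a_{\max}$, $W_a$, and $W_f$. \emph{They never depend on $N$ or $\rho$.} We write $\mathbb E$ for the expectation with respect to $\rho$, and $\EE$ for the expectation over the random choices made by an algorithm.

The quantities of interest have the form $\Phi(\psi(u))$. Here $\psi(v)=\int_Dg\cdot\nabla v$, with $g\in L^2(D)^d$, is a bounded linear functional, and $\Phi$ is an entire function that is real on $\mathbb R$. Taking powers for $\Phi$ gives all moments of $\psi(u)$.

\section{Collocation with pointwise sparse expansions}\label{sec:method}

A standard SC approximation combines the computed solutions with scalar weights that are the same throughout $D$. We instead reconstruct the dependence on $\by$ separately on each finite element, using one common set of solves.

\subsection{Spatial approximation}

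For a closed subspace $V\subset H^1_0(D)$, let $P_V$ be the orthogonal projection of $L^2(D)^d$ onto $\nabla V$, and let $u_V(\by)\in V$ be the Galerkin solution of \eqref{eq:pde}. We call $V$ \emph{stable}, with constant $C_P$, if
\begin{equation}\label{eq:stable}
\|P_VG\|_{L^3(D)}\le C_P\|G\|_{L^3(D)}\qquad\forall\,G\in L^3(D)^d.
\end{equation}
The space $H^1_0(D)$ is stable. This is trivial for $d=1$. For $d\ge2$ it follows from the theorem of Jerison and Kenig \cite{JK} that $\Delta:W^{1,q}_0(D)\to W^{-1,q}(D)$ is an isomorphism for $3/2\le q\le3$ on every bounded Lipschitz domain.

Let $V_h\subset H^1_0(D)$ be a space of continuous, piecewise linear functions. For the single level methods we use any solver that returns $u_h(\by)\in V_h$, measurably in $\by$, and we put
\[
\varepsilon_h=\|u-u_h\|_{L^2_\rho(\Gamma;H^1_0(D))}.
\]
These methods do not require $V_h$ to be stable.

\subsection{Stochastic approximation}

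We consider two orthonormal bases $\{\chi_\nu\}$ of $L^2_\rho(\Gamma)$, both with $\chi_0=1$. The first is the \emph{polynomial chaos basis}, formed by the products of the orthonormal polynomials of the densities $\rho_j$.

The second is the \emph{Walsh basis}. Write $y_j=q_j(t_j)$, where $q_j$ is the quantile function of $\rho_j$ and $t_j$ is uniform on $[0,1]$. We regard functions of $\by$ as functions of $\bt$, and identify $\bt$ with its array of binary digits $(t_{j,i})$, $1\le j\le N$, $i\ge1$. These arrays form a group under digitwise addition $\oplus$ modulo $2$. For a binary array $\nu$ with finitely many ones, set
\[
\langle\nu,\bt\rangle=\sum_{j,i}\nu_{j,i}t_{j,i}\pmod 2,\qquad\chi_\nu(\bt)=(-1)^{\langle\nu,\bt\rangle}.
\]

For either basis and a scalar or vector valued function $F$, let $\widehat F(\nu)=\mathbb E[F\chi_\nu]$. For fields $G(\by,\bx)$ we use the mixed norm in
\[
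\|F\|_{\ell^p}=\Big(\sum_\nu|\widehat F(\nu)|^p\Big)^{1/p},\qquad
\|G\|_{X_p}=\Big(\int_D\|G(\cdot,\bx)\|_{\ell^p}^2\,d\bx\Big)^{1/2}.
\]
Thus $\|F\|_{\ell^2}=\|F\|_{L^2_\rho}$ and $X_2=L^2_\rho(\Gamma;L^2(D)^d)$. Throughout,
\[
\frac1p=\frac12+s .
\]
If $S$ indexes the $n$ largest coefficients of $F$, then Stechkin's inequality gives
\begin{equation}\label{eq:stechkin}
\Big(\sum_{\nu\notin S}|\widehat F(\nu)|^2\Big)^{1/2}\le n^{-s}\|F\|_{\ell^p}.
\end{equation}
The following theorem, proved in Section~\ref{sec:proof}, takes the place of the usual decay assumption.

\begin{theorem}\label{thm:sparse}
Suppose {\bf A1}--{\bf A3} hold and $V$ is stable. There is $s>0$, depending only on $d$, $C_P$, $r$, $\kappa$, and $W_a/a_{\max}$, such that in both bases
\begin{equation}\label{eq:sparse}
\|\nabla u_V\|_{X_p}\le 3\kappa W_f/a_{\min}
\end{equation}
up to a factor depending only on $d$ and $C_P$. Moreover, $\|\Phi(\psi(u_V))\|_{\ell^p}$ is bounded by a constant that depends only on this bound, $\|g\|_{L^2(D)}$, and $\Phi$. For the affine coefficient \eqref{eq:affine} and deterministic $f$, one can take $s=c/\kappa$, with $c$ depending only on $d$ and $C_P$.
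\end{theorem}

Together with \eqref{eq:stechkin}, this is statement (i) of the introduction. The order of the norms matters: we sum over $\nu$ first and integrate over $D$ afterwards. The norms $\|\widehat u(\nu)\|_{H^1_0(D)}$ satisfy no such bound, as Proposition~\ref{prop:lower} shows.

\subsection{Collocation points and reconstruction}

From now on the algorithms use the Walsh basis. Given $n\ge2$, put $m=\lceil\log_2n\rceil$ and $w=C_wm^3$, with the integer $C_w$ from Lemma~\ref{lem:index} below. Let $\cL$ be the set of indices $\nu$ that have at most $w$ ones, all among the first $m$ digits of each parameter.

We use the following fact from coding theory. There are an absolute constant $\delta_0\in(0,1)$ and explicit arrays $e_1,\dots,e_L$, with $L\le Cw\log(2Nm)$, such that each $\nu\in\cL$ can be decoded in $L^{O(1)}$ operations from any binary word that differs from $(\langle\nu,e_i\rangle)_{i=1}^L$ in at most $\delta_0L$ places. To obtain them, compose two linear maps. The first is the syndrome map of a BCH code. It has length $O(w\log(2Nm))$ and can be inverted on vectors of weight at most $w$ in time polynomial in this length \cite{DORS}. The second is a linear code of constant rate that corrects a constant fraction of errors in polynomial time \cite{Spielman}. We also set $e_0=0$.

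Let $B=2^l$ satisfy $64n/\delta_0\le B<128n/\delta_0$, and let $R=2\lceil3\log_2n\rceil+5$. In one \emph{trial} we draw independent uniform points $z_1,\dots,z_l,v\in[0,1]^N$. For $\xi\in\{0,1\}^l$ put $z(\xi)=\xi_1z_1\oplus\dots\oplus\xi_lz_l$, and for an index $\nu$ put $\pi(\nu)=(\langle\nu,z_1\rangle,\dots,\langle\nu,z_l\rangle)$. Given a real function $F\in L^2_\rho(\Gamma)$, the fast Walsh transform computes
\begin{equation}\label{eq:bucket}
U_i(\zeta)=\frac1B\sum_{\xi}(-1)^{\zeta\cdot\xi}F(z(\xi)\oplus v\oplus e_i)
=\sum_{\nu':\,\pi(\nu')=\zeta}\widehat F(\nu')\chi_{\nu'}(v\oplus e_i)
\end{equation}
for all $\zeta\in\{0,1\}^l$. For fixed $z_1,\dots,z_l$, the second equality holds in $L^2(dv)$. The reconstruction has three steps.

\begin{itemize}
\item[1.] Run $R$ trials. For each trial and each $\zeta$, form the word whose $i$th bit is $1$ if $U_i(\zeta)U_0(\zeta)<0$ and $0$ otherwise, and apply the decoder. Collect all outputs that belong to $\cL$ in a list $\cK$.
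\item[2.] Run $R$ new trials, computing only $U_0$. For an index $\nu$, let $\widetilde F(\nu)$ be the median of $\chi_\nu(v)U_0(\pi(\nu))$ over these trials.
\item[3.] Let $T$ consist of the $n$ indices in $\cK$ with the largest $|\widetilde F(\nu)|$, or of all of $\cK$ if it has fewer elements. Return $\mathcal I_nF=\sum_{\nu\in T}\widetilde F(\nu)\chi_\nu$.
\end{itemize}

The collocation points do not depend on $F$, and there are at most $RB(L+2)$ of them. To approximate $\mathbb E[F]$ we use only step 2 and set $\mathcal Q_nF=\widetilde F(0)$. This is a median of $R$ averages over random digital nets. It uses $RB\le Cn\log(2n)$ points and is also defined for $n=1$.

\subsection{Formulation of the single level and multilevel methods}

Compute $u_h$ at the collocation points. Each derivative $\partial_iu_h(\by,\cdot)$ is constant on each element. We apply the scalar procedures to each of these constants, that is, we set
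\[
G_n(\cdot,\bx)=\big(\mathcal I_n[\partial_iu_h(\cdot,\bx)]\big)_{i=1}^d,\qquad
\overline G_n(\bx)=\big(\mathcal Q_n[\partial_iu_h(\cdot,\bx)]\big)_{i=1}^d .
\]
The surrogate $u^{\rm(SL)}_n(\by)\in V_h$ and the approximate mean $\overline u_n\in V_h$ are defined by
\[
\nabla u^{\rm(SL)}_n(\by)=P_{V_h}G_n(\by,\cdot),\qquad\nabla\overline u_n=P_{V_h}\overline G_n .
\]
The projection is a Poisson solve with a matrix independent of $\by$. It serves only to produce a conforming function, since $G_n$ itself approximates $\nabla u$ equally well. Evaluating $G_n(\by,\bx)$ at one point takes $O(dnw)$ operations.

For the multilevel method, take spaces $V_{h_k}$ with $h_k=2^{-k}$. Let $\Psi_k=\Phi(\psi(u_{V_{h_k}}))$ and $\Psi_{-1}=0$. Following the telescoping construction of \cite{TJWG}, we define
\begin{equation}\label{eq:ml}
\Psi^{\rm(ML)}=\sum_{k=0}^K\mathcal Q_{n_k}[\Psi_k-\Psi_{k-1}].
\end{equation}

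\section{Analysis of the approximations}\label{sec:analysis}

We first bound the errors of the single level methods, then the cost of the multilevel method, and finally compare with standard collocation.

\subsection{Convergence analysis}

The first lemma is a version of standard sparse recovery estimates. We give its proof because we need a bound in mean square that can be integrated over $D$.

\begin{lemma}\label{lem:recover}
Let $F\in L^2_\rho(\Gamma)$ be real, let $S$ be any set of at most $n$ indices, and let $\sigma^2=\sum_{\nu\notin S}\widehat F(\nu)^2$. With absolute constants $C$,
\begin{equation}\label{eq:recmean}
\EE\,|\mathbb E[F]-\mathcal Q_nF|^2\le\sigma^2/n+Cn^{-6}\|F\|_{L^2_\rho}^2 .
\end{equation}
If in addition $S\subset\cL$, then
\begin{equation}\label{eq:recfun}
\EE\,\|F-\mathcal I_nF\|^2_{L^2_\rho}\le C\big(\sigma^2+n^{-2}\|F\|_{L^2_\rho}^2\big).
\end{equation}
\end{lemma}

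\begin{proof}
Write $\|F\|=\|F\|_{L^2_\rho}$ and $\eta=\sigma/\sqrt n$. Fix $\nu$, and in a single trial let
\[
Y_i=\chi_\nu(v\oplus e_i)\,U_i(\pi(\nu))-\widehat F(\nu).
\]
By \eqref{eq:bucket}, the mean of $Y_i^2$ over $v$ is the sum of $\widehat F(\nu')^2$ over those $\nu'\ne\nu$ with $\pi(\nu')=\pi(\nu)$. Each such collision has probability $1/B$. In particular $\EE\,Y_i^2\le\|F\|^2$. The probability that $\nu$ collides with some element of $S\setminus\{\nu\}$ is at most $n/B$. The integral of $Y_i^2$ over the complementary event is at most $\sigma^2/B$. Hence
\begin{equation}\label{eq:onetrial}
\mathrm{Prob}(|Y_i|>\eta)\le2n/B\le\delta_0/32 .
\end{equation}

\emph{Estimation.} Let $\Pi(t)=\mathrm{Prob}(|Y_0|>t)$. If the error of the median exceeds $t$, then so do at least half of the $R$ individual errors. For $t\ge\eta$ we have $4\Pi(t)\le1/8$, and therefore
\[
\mathrm{Prob}\big(|\widetilde F(\nu)-\widehat F(\nu)|>t\big)\le(4\Pi(t))^{R/2}\le8^{2-R/2}\min\{1,4\|F\|^2/t^2\}^2 .
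\]
Multiplying by $2t$ and integrating over $t\ge\eta$ gives
\begin{equation}\label{eq:median}
\EE\big(|\widetilde F(\nu)-\widehat F(\nu)|^2-\eta^2\big)_+\le512\cdot8^{-R/2}\|F\|^2\le Cn^{-6}\|F\|^2 .
\end{equation}
The case $\nu=0$ proves \eqref{eq:recmean}. Let $\delta$ be the largest value of $|\widetilde F(\nu)-\widehat F(\nu)|$ over $\nu\in\cK$. The list $\cK$ has at most $RB$ elements and is independent of step 2. So \eqref{eq:median} yields
\begin{equation}\label{eq:delta}
n\,\EE\,\delta^2\le\sigma^2+Cn^{-2}\|F\|^2 .
\end{equation}

\emph{Identification.} Let $\nu\in S\subset\cL$ satisfy $|\widehat F(\nu)|>\eta$. By \eqref{eq:onetrial} and Markov's inequality, with probability at least $15/16$ a trial has $|Y_0|\le\eta$, and $|Y_i|\le\eta$ for all but $\delta_0L$ of the indices $i\ge1$. For each of these good indices, the sign of $U_i(\pi(\nu))U_0(\pi(\nu))$ is $\chi_\nu(e_i)$. The decoder then returns $\nu$. It follows that
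\begin{equation}\label{eq:missed}
\EE\sum_{\nu\in S\setminus\cK}\widehat F(\nu)^2\le n\eta^2+16^{-R}\|F\|^2 .
\end{equation}

\emph{Selection.} If $(S\cap\cK)\setminus T$ is not empty, then $T$ has $n$ elements, so there is an injection $\nu\mapsto\nu'$ of this set into $T\setminus S$. By the choice of $T$ we have $|\widehat F(\nu)|\le|\widehat F(\nu')|+2\delta$. Thus the sum of $\widehat F(\nu)^2$ over $(S\cap\cK)\setminus T$ is at most $2\sigma^2+8n\delta^2$, and
\[
\|F-\mathcal I_nF\|^2\le n\delta^2+\sigma^2+\sum_{\nu\in S\setminus\cK}\widehat F(\nu)^2+2\sigma^2+8n\delta^2 .
\]
Now \eqref{eq:recfun} follows from \eqref{eq:delta} and \eqref{eq:missed}.
\end{proof}

Next we show that indices outside $\cL$ can be neglected. Here and in Section~\ref{sec:proof} we use the notation
\[
\lambda=\frac{a_{\min}+a_{\max}}2,\qquad b=I-\frac a\lambda,\qquad\theta=\frac{\kappa-1}{\kappa+1}.
\]
Then $|b|\le\theta<1$. The Galerkin equations read $P_V(a\nabla u_V)=P_Vf$, or equivalently
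\begin{equation}\label{eq:fixed}
\nabla u_V=P_V(b\nabla u_V)+\lambda^{-1}P_Vf .
\end{equation}
In the rest of this subsection, $s$ is the exponent of Theorem~\ref{thm:sparse} for $V=H^1_0(D)$.

\begin{lemma}\label{lem:index}
There are constants $C_w$ and $C$ such that, for all $n\ge2$,
\[
\int_D\sum_{\nu\notin\cL}|\widehat{\nabla u}(\nu,\bx)|^2\,d\bx\le Cn^{-2s}.
\]
\end{lemma}

\begin{proof}
It suffices to find a field with Walsh coefficients supported in $\cL$ and within $Cn^{-s}$ of $\nabla u$ in $X_2$.

Let $y_j'=q_j(t_j')$, where $t'_j$ is $t_j$ truncated to $m$ digits. Since $q_j$ is monotone with values in $[-1,1]$, we have $\mathbb E|y_j-y_j'|\le2^{1-m}$ and $|y_j-y'_j|\le2$. Hence $\|y_j-y_j'\|_{L^{1/s}_\rho}\le2^{1-ms}$. We have $|\by^\beta-\by'^\beta|\le\sum_j\beta_j|y_j-y'_j|$ and $|\beta|\le Cr^{|\beta|}$. Thus {\bf A3} gives, for almost every $\bx$,
\[
\|a(\by,\bx)-a(\by',\bx)\|_{L^{1/s}_\rho}\le C2^{-ms},
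\]
and likewise $\|f(\by)-f(\by')\|_{X_2}\le C2^{-ms}$.

Let $p'$ be conjugate to $p$, so that $1/2=s+1/p'$. The Hausdorff--Young inequality for the Walsh system gives $\|\nabla u(\cdot,\bx)\|_{L^{p'}_\rho}\le\|\nabla u(\cdot,\bx)\|_{\ell^p}$. The energy estimate, H\"older's inequality in $\by$, and Theorem~\ref{thm:sparse} now yield
\begin{equation}\label{eq:round}
\begin{aligned}
a_{\min}\|\nabla u(\by)-\nabla u(\by')\|_{X_2}
&\le\|(a(\by)-a(\by'))\nabla u(\by)\|_{X_2}+\|f(\by)-f(\by')\|_{X_2}\\
&\le C2^{-ms}\le Cn^{-s}.
\end{aligned}
\end{equation}

Let $b^J$ and $f^J$ be the truncations of the power series of $b$ and $f$ to total degree $J$. By {\bf A3}, the truncation errors are $O(r^{-J})$ in $L^\infty(D)$ and $L^2(D)$, respectively, uniformly on $\Gamma$. For $J\ge C$ we therefore have $|b^J|\le(1+\theta)/2$. With $P=P_{H^1_0(D)}$, put
\[
Z(\by)=\lambda^{-1}\sum_{k=0}^J\big(P\,b^J(\by)\big)^kPf^J(\by).
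\]
By \eqref{eq:fixed}, $\|\nabla u(\by)-Z(\by)\|_{L^2(D)}\le Ce^{-cJ}$ on $\Gamma$. This is at most $Cn^{-s}$ for some $J\le Cm$.

The field $Z$ is a polynomial in $\by$ of degree at most $J(J+1)$. Each monomial of $Z(\by')$ thus depends only on the first $m$ digits of at most $J(J+1)$ parameters. Its Walsh coefficients are supported in $\cL$ provided $w\ge mJ(J+1)$, and this fixes $C_w$.
\end{proof}

We can now prove the main approximation result.

\begin{theorem}\label{thm:main}
Suppose {\bf A1}--{\bf A3} hold. For all $N\ge1$ and $n\ge2$, the surrogate $u_n^{\rm(SL)}$ uses
\[
M\le Cn(\log2n)^5\log(2N)
\]
calls to the solver and satisfies
\[
\Big(\EE\,\|u-u^{\rm(SL)}_n\|^2_{L^2_\rho(\Gamma;H^1_0(D))}\Big)^{1/2}\le C\,(n^{-s}+\varepsilon_h).
\]
The same bound holds for $\nabla u-G_n$ in $X_2$. Given the solutions, $G_n$ is computed in $n(\log2nN)^{O(1)}$ operations per element. In particular, if $\varepsilon_h\le\varepsilon\le1/2$, an error $O(\varepsilon)$ is reached with $O(\varepsilon^{-1/s}|\log\varepsilon|^5\log 2N)$ solves.
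\end{theorem}

\begin{proof}
Fix $\bx$ and $i$. Let $S$ index the $n$ largest coefficients of $\partial_iu(\cdot,\bx)$ among those in $\cL$. Apply \eqref{eq:recfun} to $F=\partial_iu_h(\cdot,\bx)$ with this set. By \eqref{eq:stechkin} and the triangle inequality,
\[
\sigma\le n^{-s}\|\nabla u(\cdot,\bx)\|_{\ell^p}+\Big(\sum_{\nu\notin\cL}|\widehat{\nabla u}(\nu,\bx)|^2\Big)^{1/2}+\|\nabla(u-u_h)(\cdot,\bx)\|_{L^2_\rho}.
\]
Sum \eqref{eq:recfun} over $i$ and integrate over $D$. Theorem~\ref{thm:sparse}, Lemma~\ref{lem:index}, and the bound $\|\nabla u_h\|_{X_2}\le C+\varepsilon_h$ give
\[
\EE\,\|\nabla u_h-G_n\|_{X_2}^2\le C(n^{-2s}+\varepsilon_h^2).
\]
The projection $P_{V_h}$ has norm one and fixes $\nabla u_h$, so both error bounds follow.

The bound on $M$ is that on $RB(L+2)$. For each element and component we perform $R(L+2)$ transforms of length $B$, at most $RB$ decodings, and at most $RB$ medians of $R$ terms. This gives the operation count.
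\end{proof}

For the mean no identification step is needed, and the factor $\log N$ disappears.

\begin{theorem}\label{thm:mean}
Suppose {\bf A1}--{\bf A3} hold. For all $N\ge1$ and $n\ge1$, the approximation $\overline u_n$ uses at most $Cn\log(2n)$ calls to the solver and satisfies
\[
\Big(\EE\,\|\mathbb E[u]-\overline u_n\|^2_{H^1_0(D)}\Big)^{1/2}\le C\,(n^{-1/2-s}+\varepsilon_h).
\]
Similarly, $\mathcal Q_n[\Phi(\psi(u))]$ has root mean square error at most $Cn^{-1/2-s}$, where $C$ now also depends on $\|g\|_{L^2(D)}$ and $\Phi$.
\end{theorem}

\begin{proof}
Argue as in the previous proof, using \eqref{eq:recmean} and letting $S$ index the $n$ largest of all coefficients. Then $\sigma\le n^{-s}\|\nabla u(\cdot,\bx)\|_{\ell^p}+\|\nabla(u-u_h)(\cdot,\bx)\|_{L^2_\rho}$. Also $\|\mathbb E[u-u_h]\|_{H^1_0(D)}\le\varepsilon_h$. The second assertion follows directly from \eqref{eq:recmean}, \eqref{eq:stechkin}, and Theorem~\ref{thm:sparse}.
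\end{proof}

\begin{remark}\ {\bf Finite precision.} {\em
The collocation points formally have infinitely many digits. Rounding them can be regarded as part of the solver. By the proof of \eqref{eq:round}, rounding the input of the exact solution map to $m'$ digits changes it by $O(2^{-m's})$ in $L^2_\rho(\Gamma;H^1_0(D))$. Thus $O(\log(1/\varepsilon))$ digits per parameter suffice.}
\end{remark}

\subsection{Cost analysis of the multilevel method}

We make the following assumptions on the spatial hierarchy.
\begin{itemize}
\item[{\bf A4.}] $\|\psi(u)-\psi(u_{V_{h_k}})\|_{L^2_\rho(\Gamma)}\le C_sh_k^\alpha$ for some $\alpha>0$ and all $k$.
\item[{\bf A5.}] The spaces $V_{h_k}$ are stable with a common constant $C_P$.
\item[{\bf A6.}] Generating one point and evaluating $\Psi_k-\Psi_{k-1}$ there costs at most $C_ch_k^{-\gamma}$, with $\gamma>0$.
\end{itemize}
Assumptions {\bf A4} and {\bf A6} are the usual ones for MLMC, and they give the cost $O(\varepsilon^{-2})$ when $2\alpha>\gamma$ \cite{CGST}. Assumption {\bf A5} concerns only the Laplacian. It holds for quasi-uniform meshes on convex polygons and polyhedra, by \eqref{eq:stable} for $H^1_0(D)$ and the $W^{1,\infty}$ stability of the Ritz projection \cite{RS,GLRS}. Let $s$ be the exponent of Theorem~\ref{thm:sparse} for the constant in {\bf A5}.

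\begin{theorem}\label{thm:ml}
Suppose {\bf A1}--{\bf A6} hold with $2\alpha>\gamma$, and define $\mu$ by
\[
\frac1\mu=\frac{2+2s\gamma/\alpha}{1+2s}<2 .
\]
For every $\varepsilon<1/2$ there are $K$ and $n_0,\dots,n_K$ such that
\[
\EE\,|\mathbb E[\Phi(\psi(u))]-\Psi^{\rm(ML)}|^2\le\varepsilon^2
\]
at a cost of at most $C\,C_c\,\varepsilon^{-1/\mu}|\log\varepsilon|^{2+1/\mu}$. Here $C$ may also depend on $C_s$, $C_P$, $\alpha$, $\gamma$, $\|g\|_{L^2(D)}$, and $\Phi$, but not otherwise on $N$.
\end{theorem}

\begin{proof}
Put $\tau=(\alpha-\gamma/2)/(\alpha+\gamma s)\in(0,1)$. Then $\mu=1/2+\tau s$ and $\alpha(1-\tau)=\gamma\mu$.

Let $F_k=\Psi_k-\Psi_{k-1}$. All values of $\psi(u)$ and $\psi(u_{V_{h_k}})$ lie in a fixed bounded interval, on which $\Phi$ is Lipschitz. Hence {\bf A4} gives $\|F_k\|_{L^2_\rho}\le Ch_k^\alpha$. By {\bf A5} and Theorem~\ref{thm:sparse}, $\|F_k\|_{\ell^p}\le C$. The error of the best $n_k$-term approximation of $F_k$ is therefore at most
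\[
C\min\{h_k^\alpha,n_k^{-s}\}\le Ch_k^{\alpha(1-\tau)}n_k^{-\tau s}.
\]
By \eqref{eq:recmean}, the root mean square error of $\mathcal Q_{n_k}F_k$ is at most $C(h_k^\gamma/n_k)^\mu$.

Given $n\ge2$, choose $n_k=\lceil nh_k^\gamma\rceil$, and let $K$ be the smallest integer with $nh_K^\gamma\le1$. Then $K\le C\log n$, and each level contributes an error of at most $Cn^{-\mu}$. The bias is at most $Ch_K^\alpha\le Cn^{-\alpha/\gamma}\le Cn^{-\mu}$. The total error is thus at most $Cn^{-\mu}\log n$.

Since $nh_k^\gamma\ge2^{-\gamma}$ for $k\le K$, each level costs at most $C\,C_c\,n\log n$. Taking $n=C(|\log\varepsilon|/\varepsilon)^{1/\mu}$ completes the proof.
\end{proof}

\subsection{Comparison to standard collocation methods}

Single level and multilevel interpolants based on $M$ points have the separated form
\begin{equation}\label{eq:separated}
u_M(\by,\bx)=\sum_{i=1}^Mc_i(\bx)\phi_i(\by).
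\end{equation}
So do stochastic Galerkin, least squares, and reduced basis approximations with $M$ basis functions. The next result applies to all of them, even if $c_i$ and $\phi_i$ are chosen with full knowledge of $u$.

\begin{proposition}\label{prop:lower}
Let $\rho$ be uniform and $1\le k\le N$. There are an affine coefficient with $1/2\le a\le3/2$ and a deterministic $f$ with $\|f\|_{L^2(D)}=1$ such that every function \eqref{eq:separated} with $M\le\frac12\lfloor N/k\rfloor^k$ satisfies
\[
\|u-u_M\|_{L^2_\rho(\Gamma;H^1_0(D))}\ge\tfrac13\,15^{-k}.
\]
\end{proposition}

\begin{proof}
Choose $k$ disjoint groups of $\lfloor N/k\rfloor$ parameters. There are $J=\lfloor N/k\rfloor^k$ sets $A$ that contain exactly one parameter from each group. To these sets assign disjoint balls $D_A\subset D$ and functions $v_A\in H^1_0(D_A)$ with $\|\nabla v_A\|_{L^2}^2=1/J$. Let $f=\sum_A\nabla v_A$. Let $a$ be equal to
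\[
a_A(\by)=1+\frac1{2k}\sum_{j\in A}y_j
\]
on $D_A$, and to $1$ elsewhere. Then $u=\sum_Av_A/a_A(\by)$, because this function satisfies $a\nabla u=f$.

The polynomials $\chi_A=\prod_{j\in A}\sqrt3\,y_j$ are orthonormal, and $1/a_A$ is orthogonal to $\chi_{A'}$ for $A'\ne A$. For $y$ uniform on $[-1,1]$, integration by parts gives
\begin{equation}\label{eq:parts}
\mathbb E[yF(y)]=\mathbb E\big[\tfrac12(1-y^2)F'(y)\big],\qquad\mathbb E\big[\tfrac12(1-y^2)\big]=\tfrac13 .
\end{equation}
Applying this in each variable of $A$, we find that $\omega=\mathbb E[\chi_A/a_A]$ satisfies
\[
|\omega|\ge3^{-k/2}\,\frac{k!}{(2k)^k}\Big(\frac23\Big)^{k+1}\ge\frac23\,15^{-k}.
\]
Project in $\by$ onto the span of the $\chi_A$. This maps $u$ to $\omega\sum_Av_A\chi_A$, which has $J$ singular values equal to $|\omega|J^{-1/2}$. It maps $u_M$ to a tensor of rank at most $M\le J/2$. By the Eckart--Young theorem, their distance is at least $|\omega|/\sqrt2$.
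\end{proof}

Take $k$ proportional to $\log(1/\varepsilon)$. For small $\varepsilon$ and $N\ge\log^2(1/\varepsilon)$, separated approximations then need $N^{c\log(1/\varepsilon)}$ terms. On the same problems, Theorem~\ref{thm:main} needs $O(\varepsilon^{-C}\log N)$ solves.

\section{Sparsity from uniform ellipticity}\label{sec:proof}

We prove Theorem~\ref{thm:sparse} by showing that the map $G\mapsto P_V(bG)$ in \eqref{eq:fixed}, which is a contraction on $X_2$, is still a contraction on $X_p$ for some $p<2$. All spaces are complexified. We use the fact that the spaces $L^q(D;\ell^p)$ with values in $\mathbb C^d$ form a complex interpolation scale in $1/q$ and $1/p$, with equality of norms \cite[Theorem 5.1.2]{BL}.

\subsection{The spatial projection}

The projection $P_V$ acts on each chaos coefficient separately.

\begin{lemma}\label{lem:proj}
If $V$ is stable, there is $C_0\ge1$, depending only on $d$ and $C_P$, such that $\|P_V\|_{X_p\to X_p}\le C_0^{12s}$ for $0\le s\le1/12$.
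\end{lemma}

\begin{proof}
Since $P_V$ is self-adjoint, \eqref{eq:stable} also holds in $L^{3/2}(D)$. Summing the $3/2$ powers over $\nu$ shows that $P_V$ is bounded on $L^{3/2}(D;\ell^{3/2})$.

Next apply \eqref{eq:stable} to finite sums $\sum_\nu\pm\widehat G(\nu,\cdot)$ with independent random signs, take third powers, and average. By Khintchine's inequality, $P_V$ is bounded on $L^3(D;\ell^2)$.

The interpolation space halfway between these two is $L^2(D;\ell^{12/7})$, because
\[
\tfrac12\big(\tfrac23+\tfrac13\big)=\tfrac12,\qquad\tfrac12\big(\tfrac23+\tfrac12\big)=\tfrac12+\tfrac1{12}.
\]
This proves the case $s=1/12$. The norm of $P_V$ on $X_2$ is at most one, and a second interpolation gives the result.
\end{proof}

\subsection{Multiplication by the parameters}

The operator of multiplication by $y_j$ acts only on the $j$th component of $\nu$. Its norm is therefore the same as in the case $N=1$.

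\begin{lemma}\label{lem:mult}
In both bases, for $1<p\le2$ and $\mathbb C^d$-valued $F$,
\[
\|y_jF\|_{\ell^p}\le\Big(1+\frac2{p-1}\Big)\|F\|_{\ell^p}.
\]
For $0\le s\le1/6$, the constant can be replaced by $5^{6s}$.
\end{lemma}

\begin{proof}
We may take $N=1$. In the polynomial basis, multiplication by $y$ is given by a tridiagonal matrix. Its entries $\mathbb E[y\chi_\nu\chi_{\nu'}]$ have modulus at most one, so its norm on $\ell^p$ is at most $3$.

For the Walsh basis we adapt the classical martingale argument for Walsh partial sums. Let $H_i$ be the indicator of the set of $t$ whose first $i$ digits vanish. Multiplying $F$ by $H_i$ replaces $\widehat F$ by its average over the first $i$ digits of $\nu$. Call this averaging operator $E_i$. The operators $E_i$ are nested conditional expectations.

Let $t^*\in[0,1)$ have binary digits $t^*_1,\dots,t^*_k$, followed by zeros. We have $t<t^*$ exactly when $t^*$ has a one at the first digit where $t$ and $t^*$ differ. Thus, almost everywhere,
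\[
\mathbf 1_{[0,t^*)}(t)=\sum_{i=1}^kt_i^*\,(H_{i-1}-H_i)(t\oplus t^*).
\]
Translation by $t^*$ changes only the signs of Walsh coefficients. Up to such sign changes, multiplication by $\mathbf 1_{[0,t^*)}$ therefore acts on coefficients as the martingale transform $\sum_it^*_i(E_{i-1}-E_i)$. Burkholder's inequality for Hilbert space valued martingales \cite{Burkholder} bounds the $\ell^p$ norm of this transform by $1/(p-1)$ for $1<p\le2$.

A nondecreasing dyadic step function with values in $[-1,1]$ is a constant of modulus at most one minus a combination of such indicators, with nonnegative weights of sum at most $2$. Its multiplier norm is thus at most $1+2/(p-1)$. The quantile function is a bounded almost everywhere limit of such step functions, and Fatou's lemma extends the bound to it.

Finally, the norm is at most $5$ for $p=3/2$, and at most $1$ for $p=2$ since $|y|\le1$. Interpolation gives $5^{6s}$.
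\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $s_1$ be the largest number in $(0,1/12]$ with $5^{6s_1}\le r$. For $0\le s\le s_1$, Lemma~\ref{lem:mult} shows that multiplication by $\by^\beta$ has norm at most $r^{|\beta|}$ on $\ell^p$.

Fix $\bx$. By {\bf A3}, multiplication by $b(\cdot,\bx)$ has norm at most
\[
W=1+W_a/\lambda\le1+2W_a/a_{\max}
\]
on $\ell^p$ when $s=s_1$. By {\bf A2} and Parseval's identity, its norm on $\ell^2$ is at most $\theta\le e^{-1/\kappa}$. For $s=\tau s_1$ with $0<\tau<1$, its norm on $\ell^p$ is therefore at most $e^{-(1-\tau)/\kappa}W^\tau$. This holds for almost every $\bx$, so the same bound holds on $X_p$. By Lemma~\ref{lem:proj},
\[
\|P_Vb\|_{X_p\to X_p}\le e^{-(1-\tau)/\kappa}(C_0W)^\tau .
\]
Let $C_*=\max\{e,\,C_0(1+2W_a/a_{\max})\}$ and choose
\begin{equation}\label{eq:s}
\tau=\frac1{4\kappa\log C_*}\le\frac14,\qquad s=\tau s_1 .
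\end{equation}
Then $\|P_Vb\|_{X_p\to X_p}\le e^{-1/(2\kappa)}$. The Neumann series for $(I-P_Vb)^{-1}$ converges on $X_p$, and its sum has norm at most $3\kappa$. It also converges on $X_2\supset X_p$, and the two inverses agree on $X_p$.

Now let $F(\by)$ be any scalar function with $\|F\|_{\ell^p}<\infty$. By {\bf A3} and the bound for $\by^\beta$, we have $\|Ff\|_{X_p}\le W_f\|F\|_{\ell^p}$. Multiplication by $F$ commutes with $b$ and with $P_V$. Hence \eqref{eq:fixed} gives $(I-P_Vb)(F\nabla u_V)=\lambda^{-1}P_V(Ff)$ in $X_2$, and so
\begin{equation}\label{eq:multiplier}
\|F\nabla u_V\|_{X_p}\le C_1\|F\|_{\ell^p},\qquad C_1=3\kappa C_0W_f/a_{\min}.
\end{equation}
Taking $F=1$ proves \eqref{eq:sparse}.

By the Minkowski and Cauchy--Schwarz inequalities, \eqref{eq:multiplier} implies
\[
\|F\psi(u_V)\|_{\ell^p}\le\int_D|g(\bx)|\,\|F\nabla u_V(\cdot,\bx)\|_{\ell^p}\,d\bx\le C_1\|g\|_{L^2(D)}\|F\|_{\ell^p}.
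\]
By induction, $\|\psi(u_V)^k\|_{\ell^p}\le(C_1\|g\|_{L^2(D)})^k$ for all $k$. Summing the power series of $\Phi$ gives the bound for $\Phi(\psi(u_V))$.

In the affine case, Remark~\ref{rem:affine} gives $s_1=1/12$ and $C_*=7C_0$. Then \eqref{eq:s} has the form $s=c/\kappa$. This completes the proof.

\begin{remark}\ {\bf Infinitely many parameters.} {\em
The proof does not use that $N$ is finite. Theorem~\ref{thm:sparse} holds unchanged for a countable sequence of parameters.}
\end{remark}

\section{Examples}\label{sec:examples}

The following examples show what the results give in an isotropic case and how large $s$ can be.

\begin{example}\ {\em(Random checkerboard) Split $D$ into any $N$ measurable cells, and let $a=1+\theta y_j$ on the $j$th cell, with $\theta<1$. For every $j$ we have $\|\varphi_j\|_{L^\infty}=\theta$, so no decay condition holds uniformly in $N$. Our results apply with $s\ge c_D(1-\theta)$. For fixed accuracy and large $N$, Theorem~\ref{thm:main} uses far fewer solves than the $N+1$ needed for a linear interpolant. This is possible because each solve carries information about all cells at once.}
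\end{example}

\begin{example}\label{ex:small}\ {\em(Small contrast) Let $D$ be a box, let $f$ be deterministic, and let $a=1+\sum_jy_j\varphi_j$ with $\sum_j|\varphi_j|\le\theta$. For every $s<1/2$ there is $\theta_0>0$, independent of $N$, such that $\nabla u$ and $\Phi(\psi(u))$ satisfy the bounds of Theorem~\ref{thm:sparse}, with constants depending on $s$, whenever $\theta\le\theta_0$. Theorems~\ref{thm:main} and \ref{thm:mean} then hold with this $s$.

To see this, note that odd reflection identifies $P=P_{H^1_0(D)}$ with a restriction of the periodic operator $\nabla\Delta^{-1}\mathrm{div}$. This operator is bounded on $L^2(\ell^p)$ for every $p\in(1,2]$, by the vector valued Calder\'on--Zygmund theorem \cite{BCP}. Take $\lambda=1$ in \eqref{eq:fixed}. Lemma~\ref{lem:mult} bounds the norm of $b=-\sum_jy_j\varphi_j$ on $X_p$ by $(1+2/(p-1))\theta$. So $Pb$ is a contraction on $X_p$ for small $\theta$, and \eqref{eq:multiplier} follows as before. In this regime the rate for the surrogate approaches $1/2$, and the rate for the mean approaches $1$.}
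\end{example}

\begin{example}\ {\em(The limit $1/2$) Let $\rho$ be uniform, let $a=1+\theta N^{-1}\sum_jy_j$ with $0<\theta\le1/2$, and let $f=\nabla u_0$ with $0\ne u_0\in H^1_0(D)$. Then $u=u_0/a$. By \eqref{eq:parts}, the $N$ first order Legendre coefficients of $1/a$ have modulus at least $c\,\theta/N$. For $N=2n$, any choice of $n$ terms at a point $\bx$ omits at least $n$ of them. The error is then at least $c\,\theta n^{-1/2}\|u_0\|_{H^1_0(D)}$. Thus no $N$-independent rate above $1/2$ is possible for pointwise polynomial approximation, however small the contrast, and the range in Example~\ref{ex:small} is sharp up to its endpoint.}
\end{example}

\section{Concluding remarks}

For the class of problems considered here, the curse of dimensionality in stochastic collocation is caused by using one stochastic basis for the whole physical domain. When the basis is allowed to vary in space, uniform ellipticity gives an algebraic rate independent of the number of parameters. This rate is attained with a number of solves that grows only logarithmically in $N$. For expected values it leads to a strict improvement over Monte Carlo in every stochastic dimension, and over MLMC under the assumptions of Theorem~\ref{thm:ml}.

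The results have limitations. The guaranteed exponent $s$ is small at high contrast, and we do not know its optimal dependence on $\kappa$. The methods are randomized, errors are measured in mean square, and the cost of a single solve may itself grow with $N$. The constants have not been optimized, and we report no numerical experiments. Finally, the proof relies on uniform ellipticity, so the corresponding question for lognormal coefficients without decay remains open.

\end{document}
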